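\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{^\intercal}
\newcommand{\one}{\mathbf{1}}

\title{The Complexity of Symmetric Common-Payoff Games:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ghosh and Hollender proved that finding a symmetric Nash equilibrium is CLS-complete in two-player games that are symmetric and have common payoffs. Their main step transfers the hardness of finding Karush--Kuhn--Tucker (KKT) points of quadratic programs from the box to the simplex. We give a shorter proof from the same starting point. An approximate equilibrium is decoded by one projected gradient step, and correctness follows from testing the equilibrium condition against a single deviation, namely the decoded point itself. The argument needs no slack variable, no estimate of the simplex multiplier, and no conversion to well-supported equilibria. We also recover their completeness results for quadratic programs on the simplex and for imitation games.
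\end{abstract}

\section{Introduction}

Every finite game has a Nash equilibrium, and a symmetric game has one in which all players use the same strategy~\cite{Nash51}. Finding these equilibria is a different matter. The problem is PPAD-complete already for two players~\cite{DGP09,CDT09}, and it remains so if the game and the equilibrium are required to be symmetric~\cite{Pap07}.

Suppose now that the two players of a symmetric game also have identical interests. The game is then given by one symmetric matrix $A$. A largest entry of $A$ is a pure equilibrium, but it may lie off the diagonal, so the search for a \emph{symmetric} equilibrium is still nontrivial. Ghosh and Hollender~\cite{GH24} showed that this search is CLS-complete. They started from the theorem of Fearnley, Goldberg, Hollender, and Savani~\cite{FGHS24} on KKT points of quadratic programs (QPs) over a box, and settled the case of the simplex, which that work had left open.

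\paragraph{\bf Our contribution.}
We give a simpler proof of the theorem of Ghosh and Hollender. The only result we import is the theorem for boxes (Fact~\ref{fact:box}), which is also their starting point.

The reduction in~\cite{GH24} represents each box variable $x_i$ by a pair $(x_i,y_i)$, penalizes $(x_i+y_i-1)^2$, and adds a slack variable to fill up the simplex. Its analysis works through six KKT conditions. It shows that the slack is positive in order to bound the simplex multiplier, eliminates $y_i$ by a case analysis, and then bounds how far $x_i$ can exceed $1$. Two further lemmas carry the result over to games: one converts approximate equilibria into well-supported ones~\cite{CDT09}, and the other identifies these with approximate KKT points.

We keep the pairs and the quadratic penalty, drop the slack variable, and replace the analysis. From an approximate equilibrium we compute a candidate solution $z$ by a projected gradient step, and we ask what a player would gain by deviating to the strategy that encodes $z$. Up to scaling and a small error, the gain is at least the squared length of the step. The step is therefore short, and this makes $z$ an approximate KKT point. Since the argument uses nothing but the definition of an approximate equilibrium, it applies to games and to QPs at once. Membership in CLS follows from a short reduction in the opposite direction.

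\paragraph{\bf Continuous Local Search (CLS).}
Daskalakis and Papadimitriou~\cite{DP11} defined CLS to capture local optimization over continuous domains. The class equals $\mathrm{PPAD}\cap\mathrm{PLS}$~\cite{FGHS22}. Finding KKT points of explicit polynomials was shown to be complete for it first in degree five~\cite{BR21} and then in degree two~\cite{FGHS24}. We will not need the definition of CLS, only its closure under polynomial-time reductions.

\paragraph{\bf Further related work.}
The link between symmetric common-payoff games, imitation games, and QPs on the simplex appears in the work of McLennan and Tourky~\cite{MT10}. Tewolde et al.~\cite{TZOSC25} proved CLS-hardness for symmetric common-payoff games with five players. The theorem for boxes has recently been used to prove hardness for network coordination games~\cite{APY26} and for markets with chores~\cite{KMN26,LMTYZ26}. Deligkas et al.~\cite{DFI26} study KKT points of QPs with polynomially bounded coefficients; we have not seen the full text of that preprint and do not use it.

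Apart from the penalty of~\cite{GH24}, we borrow the following ideas. Spreading a mixed strategy almost evenly over pairs of actions by means of large payoffs is a standard device in reductions to games with few players~\cite{GP06,DGP09,CDT09}. Short projected gradient steps are used to certify approximate KKT points in~\cite{FGHS22}, and bounding the squared step length by a gap function is classical for variational inequalities~\cite{FP03}. Our membership proof uses the usual normalization that turns a solution of a complementarity problem into a symmetric equilibrium (see~\cite{Pap07}).

\paragraph{\bf Outline.}
Section~\ref{sec:prelim} contains the definitions and the theorem for boxes. Section~\ref{sec:games} derives the results for games from the result for the simplex, which is proved in Section~\ref{sec:reduction}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, $\one$ for the all-ones vector, and $\Delta$ for the set of probability vectors, whose dimension will be clear from the context. The norm $\|\cdot\|$ is the Euclidean norm for vectors and the spectral norm for matrices. All inputs and outputs are rational and written in binary.

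\subsection{Game Theory: Symmetric Equilibria}

\begin{definition}
A \emph{bimatrix game} is a pair $(A,B)$ of payoff matrices of equal size with entries in $[0,1]$. A pair $(x,y)$ of probability vectors is an \emph{$\eps$-Nash equilibrium} if
\[
(x'-x)\T Ay\le\eps \quad\text{and}\quad x\T B(y'-y)\le\eps
\]
for all probability vectors $x',y'$. The equilibrium is \emph{symmetric} if $x=y$. The game is \emph{symmetric} if $B=A\T$, has \emph{common payoffs} if $B=A$, and is an \emph{imitation game} if $B$ is the identity matrix $I$.
\end{definition}

In a symmetric game with common payoffs we have $B=A=A\T$. Hence $(p,p)$ is an $\eps$-Nash equilibrium if and only if
\begin{equation}\label{eq:nash}
(p'-p)\T Ap\le\eps\qquad\text{for all } p'\in\Delta.
\end{equation}

\subsection{Optimization: Quadratic Programs on the Box and on the Simplex}

\begin{definition}[Box]
Let $f(z)=\frac12 z\T Qz+b\T z$, where $Q=(q_{ij})$ is a symmetric $n\times n$ matrix. A point $z\in[0,1]^n$ is an \emph{$\eps$-KKT point of $f$ on the box} if, for all $i\in[n]$,
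\[
z_i>0\implies (Qz+b)_i\le\eps
\qquad\text{and}\qquad
z_i<1\implies (Qz+b)_i\ge-\eps.
\]
\end{definition}

\begin{fact}[Fearnley et al.~\cite{FGHS24}]\label{fact:box}
Given $Q$, $b$, and $\eps$, finding an $\eps$-KKT point of $f$ on the box is CLS-complete. This holds both for $\eps=0$ and for $\eps>0$ given in binary.
\end{fact}

\begin{definition}[Simplex]
Let $C$ be a symmetric matrix, and consider minimizing $\frac12 p\T Cp$ over $\Delta$.\footnote{A linear term $b\T p$ can be absorbed by replacing $C$ with $C+b\one\T+\one b\T$. On $\Delta$, this changes the gradient only by a multiple of $\one$.} A point $p\in\Delta$ is an \emph{$\eps$-KKT point for $C$} if there is a real number $u$ such that $(Cp)_i\ge u-\eps$ for all $i$, and $(Cp)_i\le u+\eps$ whenever $p_i>0$. It is \emph{$\delta$-stationary for $C$} if
\begin{equation}\label{eq:stat}
(p-p')\T Cp\le\delta\qquad\text{for all } p'\in\Delta.
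\end{equation}
\end{definition}

Every $\eps$-KKT point is $2\eps$-stationary, because $p\T Cp\le u+\eps$ and $(p')\T Cp\ge u-\eps$.

\section{The Complexity of Symmetric Equilibria with Common Payoffs}\label{sec:games}

Our goal is the following theorem.

\begin{theorem}[Ghosh and Hollender~\cite{GH24}]\label{thm:main}
Given $\eps$ and a symmetric bimatrix game with common payoffs, it is CLS-complete to find a symmetric $\eps$-Nash equilibrium.
\end{theorem}

\begin{remark}
As in~\cite{GH24}, the tolerance is part of the input and is written in binary, so it may be exponentially small. We always prove membership for exact solutions and hardness for a positive tolerance. All three theorems of this paper therefore hold in both the exact and the approximate version. For the same reason, the results for games also hold for well-supported approximate equilibria.
\end{remark}

\begin{proof}
By~\eqref{eq:nash} and~\eqref{eq:stat}, an exact KKT point for $-A$ gives an exact symmetric equilibrium of $(A,A)$. Membership thus follows from Lemma~\ref{lem:member} below.

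For hardness, Theorem~\ref{thm:simplex} in the next section shows that finding a $\delta$-stationary point for a symmetric matrix $C=(c_{ij})$ is CLS-hard. Let $R=1+\max_{i,j}|c_{ij}|$ and $A=(R\one\one\T-C)/(2R)$. This matrix is symmetric and has entries in $[0,1]$. For $p,p'\in\Delta$ we have $(p-p')\T Cp=2R\,(p'-p)\T Ap$. So any symmetric $\delta/(2R)$-Nash equilibrium of $(A,A)$ gives a $\delta$-stationary point for $C$.
\end{proof}

\begin{lemma}\label{lem:member}
Finding an exact KKT point for a symmetric matrix $C$ on the simplex is in CLS.
\end{lemma}

\begin{proof}
Adding a constant to all entries of $C$ preserves the KKT points, so assume that all entries are at least $1$. By Fact~\ref{fact:box}, it suffices to construct a solution from an exact KKT point $w$ of $\frac12 w\T Cw-\one\T w$ on the box. We have $(Cw)_i\ge1$ for every $i$: if $w_i<1$ this is a KKT condition, and if $w_i=1$ then $(Cw)_i\ge c_{ii}\ge1$. In particular, $w\ne0$. The other KKT condition gives $(Cw)_i\le1$ whenever $w_i>0$. Hence $p=w/(\one\T w)$ is an exact KKT point for $C$, with $u=1/(\one\T w)$.
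\end{proof}

\subsection{Imitation Games}

The corresponding result for imitation games also follows without passing through well-supported equilibria.

\begin{theorem}[\cite{GH24}]\label{thm:imitation}
Given $\eps$ and an imitation game $(A,I)$ in which $A$ is symmetric, it is CLS-complete to find an $\eps$-Nash equilibrium.
\end{theorem}

\begin{proof}
Let $A$ be of size $N\times N$. If $(y,y)$ is an exact equilibrium of $(A,A)$ and $x$ is uniform on the support of $y$, then $(x,y)$ is an exact equilibrium of $(A,I)$. This gives membership.

For hardness, let $(x,y)$ be an $\eps$-Nash equilibrium of $(A,I)$. Put $r_i=\max_j(Ay)_j-(Ay)_i\in[0,1]$ and $\mu=\max_i x_i\ge1/N$. The two equilibrium conditions read $\sum_i x_ir_i\le\eps$ and $\sum_i y_i(\mu-x_i)\le\eps$. Therefore
\[
\mu\sum_i y_ir_i=\sum_i y_ix_ir_i+\sum_i y_i(\mu-x_i)r_i\le2\eps .
\]
So $(y,y)$ is a $2N\eps$-Nash equilibrium of $(A,A)$, and Theorem~\ref{thm:main} applies.
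\end{proof}

\section{CLS-hardness on the Simplex}\label{sec:reduction}

It remains to reduce from the box to the simplex.

\begin{theorem}\label{thm:simplex}
Given a symmetric matrix $C$ and a tolerance $\delta$, it is CLS-complete to find a $\delta$-stationary point for $C$. The same holds for $\delta$-KKT points.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:member} gives membership for both problems. Since $\delta/2$-KKT points are $\delta$-stationary, it suffices to prove hardness for stationary points.

Let $(Q,b,\eps)$ be an instance of the problem in Fact~\ref{fact:box}, with $n$ variables and $\eps>0$. Dividing $Q$, $b$, and $\eps$ by $1+\sum_{i,j}|q_{ij}|+\sum_i|b_i|$ does not change the solutions, so we may assume that $\|Q\|+\|b\|\le1$. Let $K=8n^2/\eps^2$ and $\delta=1/K$. Define the symmetric $2n\times2n$ matrix $C$, indexed by $[n]\times\{0,1\}$, by
\[
C_{(i,s),(j,t)}=K\cdot\mathbb{I}[i=j]+st\,q_{ij}+\frac{s\,b_i+t\,b_j}{n},
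\]
where $\mathbb{I}[i=j]$ is $1$ if $i=j$ and $0$ otherwise. One can read $C$ as the common cost in a game where each player names a coordinate and a bit. Naming the same coordinate is expensive, which spreads the players over the coordinates, and the bits encode a point of the box.

Let $p$ be $\delta$-stationary for $C$, and set
\[
x_i=n\,p_{i,1},\qquad m_i=n\,(p_{i,0}+p_{i,1}),\qquad g=Qx+b .
\]
Then $0\le x_i\le m_i$ and $\sum_i m_i=n$, and the definition of $C$ gives
\begin{equation}\label{eq:cost}
n\,(Cp)_{i,s}=Km_i+s\,g_i+b\T x/n .
\end{equation}
We output the projection $z$ of $x-g$ onto the box, and denote by $\lambda$ the part that is cut off:
\[
z_i=\min\{1,\max\{0,x_i-g_i\}\},\qquad \lambda=x-g-z .
\]
Both $(C,\delta)$ and $z$ are computable in polynomial time. By the definition of $z$,
\begin{equation}\label{eq:sign}
\lambda_i<0\implies z_i=0
\qquad\text{and}\qquad
\lambda_i>0\implies z_i=1 .
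\end{equation}
Moreover, $\|x\|\le n$ and the box contains the origin, so $\|\lambda\|\le\|x-g\|\le n+n\|Q\|+\|b\|\le2n$.

\begin{lemma}\label{lem:step}
$\|x-z\|\le\eps/2$.
\end{lemma}

\begin{proof}
We apply~\eqref{eq:stat} to the point $p'\in\Delta$ that encodes $z$, namely $p'_{i,1}=z_i/n$ and $p'_{i,0}=(1-z_i)/n$. The last term of~\eqref{eq:cost} does not depend on $(i,s)$ and cancels, leaving
\begin{align}
\frac{n^2}{K}\;\ge\; n^2(p-p')\T Cp
&=\sum_i\Big(Km_i(m_i-1)+g_i(x_i-z_i)\Big)\notag\\
&=\sum_i\Big(K(m_i-1)^2+(x_i-z_i)^2-\lambda_i(x_i-z_i)\Big).\label{eq:key}
\end{align}
The second line uses $\sum_i(m_i-1)=0$ and $g=(x-z)-\lambda$. By~\eqref{eq:sign}, if $\lambda_i<0$ then $x_i-z_i=x_i\ge0$, and if $\lambda_i>0$ then $x_i-z_i\le m_i-1$. Together with the AM--GM inequality, this shows that for every $i$
\[
\lambda_i(x_i-z_i)\le|\lambda_i|\,|m_i-1|\le K(m_i-1)^2+\frac{\lambda_i^2}{4K}.
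\]
Substituting into~\eqref{eq:key} gives $\|x-z\|^2\le n^2/K+\|\lambda\|^2/(4K)\le2n^2/K=\eps^2/4$.
\end{proof}

Finally, $Qz+b+\lambda=(I-Q)(x-z)$, and by Lemma~\ref{lem:step} this vector has norm at most $2\|x-z\|\le\eps$. If $z_i>0$, then $\lambda_i\ge0$ by~\eqref{eq:sign}, and so $(Qz+b)_i\le\eps$. If $z_i<1$, then $\lambda_i\le0$, and so $(Qz+b)_i\ge-\eps$. Thus $z$ is an $\eps$-KKT point on the box.
\end{proof}

\section{Open Problems}

The passage from the box to the simplex takes about a page, whereas the proof of Fact~\ref{fact:box} in~\cite{FGHS24} is long. It would be interesting to find a short proof of that theorem as well, perhaps one that works on the simplex from the start. Our reduction also uses a penalty $K$ that can be exponentially large. It therefore says nothing about exact symmetric equilibria when all entries of the symmetric matrix $A$ are $0$ or $1$.

\begin{thebibliography}{99}

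\bibitem{APY26}
Anagnostides, I., Panageas, I., Yan, J.: The complexity of Nash equilibrium in network congestion and coordination games. arXiv:2609.33225 (2026).

\bibitem{BR21}
Babichenko, Y., Rubinstein, A.: Settling the complexity of Nash equilibrium in congestion games. In: STOC, pp.~1426--1437 (2021).

\bibitem{CDT09}
Chen, X., Deng, X., Teng, S.-H.: Settling the complexity of computing two-player Nash equilibria. Journal of the ACM 56(3), 14:1--14:57 (2009).

\bibitem{DGP09}
Daskalakis, C., Goldberg, P.W., Papadimitriou, C.H.: The complexity of computing a Nash equilibrium. SIAM Journal on Computing 39(1), 195--259 (2009).

\bibitem{DP11}
Daskalakis, C., Papadimitriou, C.H.: Continuous local search. In: SODA, pp.~790--804 (2011).

\bibitem{DFI26}
Deligkas, A., Fasoulakis, M., Ioannidis, S.D.: The complexity of KKT points of quadratic programs with polynomially-bounded coefficients. arXiv:2611.03945 (2026).

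\bibitem{FP03}
Facchinei, F., Pang, J.-S.: Finite-Dimensional Variational Inequalities and Complementarity Problems. Springer (2003).

\bibitem{FGHS22}
Fearnley, J., Goldberg, P.W., Hollender, A., Savani, R.: The complexity of gradient descent: CLS $=$ PPAD $\cap$ PLS. Journal of the ACM 70(1), 7:1--7:74 (2022).

\bibitem{FGHS24}
Fearnley, J., Goldberg, P.W., Hollender, A., Savani, R.: The complexity of computing KKT solutions of quadratic programs. In: STOC, pp.~892--903 (2024). Full version: arXiv:2311.13738.

\bibitem{GH24}
Ghosh, A., Hollender, A.: The complexity of symmetric bimatrix games with common payoffs. arXiv:2410.08031 (2024).

\bibitem{GP06}
Goldberg, P.W., Papadimitriou, C.H.: Reducibility among equilibrium problems. In: STOC, pp.~61--70 (2006).

\bibitem{KMN26}
Kroer, C., Mehta, R., Nan, T.: The complexity of computing a competitive equilibrium in Fisher markets with chores. arXiv:2611.11556 (2026).

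\bibitem{LMTYZ26}
Liu, Q., Ma, S., Tao, Y., Yang, M., Zheng, W.: Competitive equilibrium for linear chores is CLS-complete. arXiv:2611.06589 (2026).

\bibitem{MT10}
McLennan, A., Tourky, R.: Simple complexity from imitation games. Games and Economic Behavior 68(2), 683--688 (2010).

\bibitem{Nash51}
Nash, J.: Non-cooperative games. Annals of Mathematics 54(2), 286--295 (1951).

\bibitem{Pap07}
Papadimitriou, C.H.: The complexity of finding Nash equilibria. In: Algorithmic Game Theory, pp.~29--52. Cambridge University Press (2007).

\bibitem{TZOSC25}
Tewolde, E., Zhang, B.H., Oesterheld, C., Sandholm, T., Conitzer, V.: Computing game symmetries and equilibria that respect them. In: AAAI, pp.~14148--14157 (2025).

\end{thebibliography}

\end{document}
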